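\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\partial\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title{Reverse Carleson measures in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the reverse Carleson measures of the model space $K_\Theta$,
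for every inner function $\Theta$ and every finite measure on the closed disk,
with no Carleson hypothesis. The inequality has to be tested only on two
families of functions built from the Christoffel function of the measure, and
the test gives the best constant up to a factor $44$. The proof rests on a
reproducing kernel thesis for arbitrary pairs of Hilbert space contractions.
For Carleson measures of the Paley-Wiener space the criterion reduces to a
single Muckenhoupt condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disk $\D$, with the norm
$\|\cdot\|_2$ of $L^2(\T,m)$, where $m$ is normalised length. A nonconstant
inner function $\Theta$ defines the model space
$K_\Theta=H^2\ominus\Theta H^2$. By a theorem of Aleksandrov (see \cite{CMR}),
\[
 \cA=K_\Theta\cap C(\overline\D)
\]
is dense in $K_\Theta$. Let $M_+(\overline\D)$ be the set of finite positive
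Borel measures on $\overline\D$, and write $\|\cdot\|_\mu$ for the norm of
$L^2(\mu)$. A measure $\mu\in M_+(\overline\D)$ is a \emph{Carleson measure}
for $K_\Theta$ if $\|f\|_\mu\lesssim\|f\|_2$ on $\cA$, and a \emph{reverse
Carleson measure} if
\begin{equation}\label{reverse}
 \|f\|_2\lesssim\|f\|_\mu,\qquad f\in\cA .
\end{equation}

The direct inequality is understood. Cohn \cite{Co} asked for its description,
and Nazarov and Volberg \cite{NV} showed that it cannot be tested on
reproducing kernels alone. Lacey, Sawyer, Shen, Uriarte-Tuero and Wick
\cite{LSSUW} characterised it by testing conditions, following the solution of
the two-weight problem for the Hilbert transform \cite{LSSU,La,Hy}.

For the Hardy space the reverse inequality was settled by Hartmann, Massaneda,
Nicolau and Ortega-Cerd\`a \cite{HMNO}, who removed the Carleson hypothesis
from a result of \cite{LLQR}. They proved that it is enough to test the
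inequality on reproducing kernels. They also proved that this \emph{reverse
reproducing kernel thesis} is false in the Paley-Wiener space and in every
one-component model space. This leaves the question of what should replace it.

Answers are known for particular Carleson measures: bounded weights on the
circle \cite{Vo}, isometric measures \cite{Al}, complete interpolating
sequences on which $|\Theta|$ stays away from $1$ \cite{HNP}, and sampling
measures and sequences for the Paley-Wiener space \cite{OC,OS}. Sufficient
conditions are given in \cite{BFGHR}, and \cite{FHR} is a survey. We know of no
earlier testing criterion that covers all measures, even for the Paley-Wiener
space.

We give such a criterion for every model space. The kernels to be used are
those of the norm $\|\cdot\|_\mu$ instead of those of $\|\cdot\|_2$, together
with a second family derived from one of them (Theorem~\ref{main}). The
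criterion is a testing condition, like that of \cite{LSSUW}, and not a
geometric one. It is limited to the exponent $2$.

If $\mu$ lives on the circle, multiplication by $z$ preserves $\|\cdot\|_\mu$,
and \eqref{reverse} leads to a two-weight inequality for the Hilbert transform.
If $\mu$ charges the open disk, one meets instead a non-normal contraction,
whose defect can be infinite. We therefore prove a testing theorem for an
arbitrary pair of contractions (Theorem~\ref{contr}). The proof uses only
Green's formula and Hilbert space geometry. The splitting into a diagonal part
and two paraproducts, and the Bellman function for the Carleson embedding, are
modelled on the dyadic argument of Nazarov, Treil and Volberg \cite{NTV}. The
division by an extremal function is Hitt's \cite{Hi}, and the spaces it
produces are those of Aleman and Malman \cite{AM}.

Finally, we return to the Paley-Wiener space. For its Carleson measures the
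second family is not needed, and the criterion becomes a condition of
Muckenhoupt type (Theorem~\ref{PW}).

Throughout, $a\lesssim b$ stands for $a\le Cb$ with $C$ independent of the
functions and points involved, and $a\simeq b$ for the two-sided estimate.
Hilbert spaces are separable, and $P_X$ is the orthogonal projection onto $X$.
The letters $\rho,\rho'$ denote rational functions without poles in
$\overline\D$.

\section{Main result}

For $f\in H^2$ put $\tilde f=\Theta\bar z\bar f$ on $\T$. Then $f\in K_\Theta$
exactly when $\tilde f\in H^2$, and $f\mapsto\tilde f$ is an antilinear
isometry of $K_\Theta$ onto itself. The (reciprocal) \emph{Christoffel
function} of $\mu$ is
\[
 \kappa(\lambda)=\sup\{|\tilde f(\lambda)|^2: f\in\cA,\ \|f\|_\mu\le1\},
 \qquad\lambda\in\D .
\]
It is strictly positive, because $\cA$ is dense in $K_\Theta$.

Suppose that $\kappa$ is locally bounded. Then $f\mapsto\tilde f$ extends
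continuously to the closure $\cA_\mu$ of $\cA$ in $L^2(\mu)$, with values in
the analytic functions on $\D$. Its range $\cK$, with the norm
\[
 \|F\|_\cK=\min\{\|f\|_\mu: f\in\cA_\mu,\ \tilde f=F\},
\]
is a Hilbert space with a reproducing kernel $\kappa_\lambda$. This kernel is
determined by its diagonal $\kappa_\lambda(\lambda)=\kappa(\lambda)$. Set
\[
 h=\frac{\kappa_0}{\sqrt{\kappa(0)}},\qquad
 h_\lambda(z)=\frac{h(z)}{1-\bar\lambda z}.
\]

\begin{theorem}\label{main}
Let $\Theta$ be a nonconstant inner function and let
$\mu\in M_+(\overline\D)$. The following are equivalent:
\begin{enumerate}
\item There is $C_1$ such that $\|f\|_2\le C_1\|f\|_\mu$ for all $f\in\cA$.

\item The function $\kappa$ is locally bounded, $h\in H^2$, and each functional
$F\mapsto\la F,h_\lambda\ra_2$ on $\cK\cap H^2$ is represented by a vector
$\eta_\lambda\in\cK$. Moreover there is $C_2$ such that for all $\lambda\in\D$,
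\[
 \|\kappa_\lambda\|_2\le C_2\|\kappa_\lambda\|_\cK,\qquad
 \|\eta_\lambda\|_2\le C_2\|\eta_\lambda\|_\cK .
\]

\item The function $\kappa$ is locally bounded, and there is $C_3$ such that
for all $\lambda\in\D$,
\begin{align}
 \|\kappa_\lambda\|_2&\le C_3\|\kappa_\lambda\|_\cK,\label{test1}\\
 |\la F,h_\lambda\ra_2|&\le C_3\|F\|_\cK\|h_\lambda\|_2,
 \qquad F\in\cK\cap H^2.\label{test2}
\end{align}
\end{enumerate}
The best constants satisfy $C_3\le C_2\le C_1\le44\,C_3$.
\end{theorem}

Assertion (2) is the reverse inequality itself, tested on two families. The
second family is given by $\eta_\lambda(z)=\la h_\lambda,\kappa_z\ra_2$.

For example, let $\Theta=z^{n+1}$ and let $p_0,\dots,p_n$ be the orthonormal
polynomials of $\mu$. Then
$\kappa_\lambda=\sum_j\overline{\tilde p_j(\lambda)}\,\tilde p_j$ and
$h=\tilde p_n$. The theorem gives the least eigenvalue $C_1^{-2}$ of the moment
matrix of $\mu$, up to a factor that depends neither on $n$ nor on $\mu$.

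The analytic core of the proof is a statement about isometries. Given an
isometry $V$ on a Hilbert space $\cH$ and a vector $x\ne0$, write
\[
 E=\ker V^*,\qquad R_z=(1-zV)^{-1},\qquad x_z=R_z^*x,\qquad
 U(z)=(1-|z|^2)\|x_z\|^2
\]
for $z\in\D$. Let $\cD$ be the linear span of all vectors $\rho(V)e$, $e\in E$,
and $\rho(V)\rho'(V^*)x$. We consider two such systems, $(V_1,x)$ and
$(V_2,y)$, and drop the index of an operator when its argument determines it.

\begin{proposition}\label{core}
Let $B$ be a sesquilinear form on $\cD_1\times\cD_2$ such that
\begin{equation}\label{stein}
 B(f,g)-B(Vf,Vg)=\la f,x\ra\la y,g\ra .
\end{equation}
Assume that for some $\tau>0$ and all $z\in\D$:
\begin{itemize}
\item[(a)] $\|B(x_z,\cdot)\|\le\tau\|x_z\|$ and
$\|B(\cdot,y_z)\|\le\tau\|y_z\|$;
\item[(b)] $U_1(z)U_2(z)\le4\tau^2$;
\item[(c)] $(1-|z|^2)\sum_i\|B(R_ze_i,\cdot)\|^2\le\tau^2$ for every
orthonormal system $(e_i)$ in $E_1$, and the same holds for $B(\cdot,R_ze_i)$
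and $E_2$.
\end{itemize}
Then $|B(f,g)|\le44\,\tau\|f\|\|g\|$ for all $f$ in the span of the $x_z$ and
all $g$ in the span of the $y_z$.
\end{proposition}

We postpone its proof to Section 3.

\begin{proof}[Proof of Theorem \ref{main}]
(1) $\Rightarrow$ (2). We have $\kappa(\lambda)\le C_1^2/(1-|\lambda|^2)$.
Passing to the closure gives $\|F\|_2\le C_1\|F\|_\cK$ for every $F\in\cK$, so
(2) holds with $C_2=C_1$.

(2) $\Rightarrow$ (3). Since
\[
 \|\eta_\lambda\|_\cK^2=\la\eta_\lambda,h_\lambda\ra_2
 \le C_2\|\eta_\lambda\|_\cK\|h_\lambda\|_2,
\]
we get \eqref{test2} with $C_3=C_2$.

(3) $\Rightarrow$ (1). Put $\tau=C_3$. By \eqref{test1}, $h\in H^2$.

\emph{Division by $h$.} If $f\in\cA$ and $\tilde f(0)=0$, then $zf\in\cA$,
$\widetilde{zf}=\tilde f/z$ and $\|zf\|_\mu\le\|f\|_\mu$. Such functions are
dense in the closed hyperplane $\{f\in\cA_\mu:\tilde f(0)=0\}$. Hence
\[
 F\in\cK,\ F(0)=0\quad\Longrightarrow\quad
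 F/z\in\cK,\ \|F/z\|_\cK\le\|F\|_\cK .
\]
It follows that $MF=(F-\la F,h\ra_\cK h)/z$ is a contraction on $\cK$.
Iterating $F=\la F,h\ra_\cK h+zMF$, we obtain
\[
 F(z)=h(z)\sum_{n\ge0}\la M^nF,h\ra_\cK\,z^n .
\]
As $\kappa>0$, the function $h$ has no zeros in $\D$.

Let $\cE=\{F/h:F\in\cK\}$, with the norm carried over from $\cK$. In $\cE$ the
operator $M$ becomes the backward shift $LF=(F-F(0))/z$. The constant function
$x=1$ has norm $1$ and reproduces the value at the origin. Let $V_1$, acting on
$\cH_1\supset\cE$, be an isometric dilation of $L$ \cite[Chapter I]{SNF}, so
that
\[
 P_\cE V_1=LP_\cE,\qquad V_1^*|_\cE=L^* .
\]
Then $x_z=(1-\bar zL^*)^{-1}1$ is the reproducing kernel of $\cE$. In other
words, $hx_z=\kappa_z/\overline{h(z)}$.

\emph{The kernel of $\cE$.} Put $b(z)=\bar zP_{E_1}x_z$. From
$x_z-x=\bar zV^*x_z$ and $VV^*=1-P_{E_1}$ we get
\[
 x_z(\zeta)-1=\la x_z-x,x_\zeta-x\ra
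 =\bar z\zeta\,x_z(\zeta)-\la b(z),b(\zeta)\ra .
\]
Thus
\begin{equation}\label{kernel}
 x_z(\zeta)=\frac{1-\la b(z),b(\zeta)\ra}{1-\bar z\zeta},\qquad
 U_1=1-\|b\|^2 .
\end{equation}
In particular $b$ is anti-analytic and bounded by $1$, so it has boundary
values almost everywhere. For $e\in E_1$ we have
$\zeta\,(P_\cE e)(\zeta)=\la e,b(\zeta)\ra$, and therefore
\begin{equation}\label{defect}
 (P_\cE R_ze)(\zeta)=\big((1-zL)^{-1}P_\cE e\big)(\zeta)
 =\frac{\la e,b(\zeta)-b(z)\ra}{\zeta-z}.
\end{equation}
The functions $P_\cE e$ are bounded. So are the functions $\rho'(L^*)1$, since
they are linear combinations of the kernels \eqref{kernel} and their
derivatives in $\bar z$. As $\rho(L)$ preserves $H^\infty$, we conclude that
$P_\cE\cD_1\subset H^\infty$.

\emph{The form.} Let $\cH_2=L^2(|h|^2dm)$, let $V_2$ be multiplication by
$\bar\zeta$, and let $y=1$. Then $E_2=\{0\}$,
$y_z(\zeta)=(1-\bar z\zeta)^{-1}$, and $U_2$ is the Poisson integral of
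$|h|^2$. Define
\[
 B(f,g)=\int_\T(P_\cE f)\,\bar g\,|h|^2\,dm,\qquad f\in\cD_1,\ g\in\cD_2 .
\]
The identity $F-\zeta LF=F(0)$ gives \eqref{stein}. The two parts of (a) follow
from \eqref{test1} and \eqref{test2}.

To check (b) and (c), start from
\[
 1-\|b(z)\|^2+\|b(\zeta)-b(z)\|^2\le2\Re\big(1-\la b(z),b(\zeta)\ra\big)
\]
and integrate against $(1-|z|^2)|\zeta-z|^{-2}|h(\zeta)|^2dm(\zeta)$. By
\eqref{kernel} and \eqref{defect},
\begin{equation}\label{positive}
 U_1U_2+(1-|z|^2)\sum_i\|B(R_ze_i,\cdot)\|^2
 \le2(1-|z|^2)\Re B(x_z,y_z)\le2\tau\sqrt{U_1U_2}.
\end{equation}
This gives (b). It also gives (c), because $2\tau s-s^2\le\tau^2$. For later
use, note that \eqref{positive} needs only \eqref{test1}.

Now let $F$ be in the span of the $x_z$. Being bounded and analytic, $F$ lies
in the closed span of the $y_z$ in $\cH_2$. Proposition~\ref{core} then gives
$\|hF\|_2\le44\tau\|F\|_\cE$, and by density this holds for all $F\in\cE$.
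Hence, for $f\in\cA$,
\[
 \|f\|_2=\|\tilde f\|_2\le44\tau\|\tilde f\|_\cK\le44\tau\|f\|_\mu .\qedhere
\]
\end{proof}

\begin{remark*}
The reverse problem contains the direct one, already in finite dimensions. Let
$I$ be a Blaschke product of degree $n$ with denominator $q$, so that
$K_I=\{p/q:\deg p<n\}$. Let $\nu$ be a finite measure on $\T$ whose support has
at least $n$ points. The Bernstein-Szeg\H o approximation provides a polynomial
$s$ of degree less than $n$, without zeros in $\overline\D$, such that
$\|p/q\|_\nu=\|p/s\|_2$ whenever $\deg p<n$. The functions $p/s$ form a model
space $K_\Theta$.

For $d\mu=|s/q|^2dm$, the constant $C_1$ is the norm of the embedding
$K_I\to L^2(\nu)$, and \eqref{test1} is the test of that embedding on the
reproducing kernels of $K_I$. By \cite{NV} this test does not characterise
direct embeddings in general. That is why a second family is to be expected.
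\end{remark*}

\section{Testing for pairs of contractions}

Proposition~\ref{core} is not tied to model spaces. It yields the following
general form of the reproducing kernel thesis.

\begin{theorem}\label{contr}
Let $T$ and $S$ be contractions on Hilbert spaces $H_1$ and $H_2$, and let
$x\in H_1$, $y\in H_2$ satisfy $\sum_n\|T^nx\|\|S^ny\|<\infty$. Put
\[
 Jf=\sum_{n\ge0}\la f,T^nx\ra S^ny,\qquad
 x_z=(1-\bar zT)^{-1}x,\qquad y_z=(1-\bar zS)^{-1}y .
\]
If $\|Jx_z\|\le\tau\|x_z\|$ and $\|J^*y_z\|\le\tau\|y_z\|$ for all $z\in\D$,
then $\|J\|\le44\,\tau$.
\end{theorem}

The summability hypothesis is only qualitative. In general one replaces $S$ by
$rS$, $r<1$, and obtains a criterion for uniform boundedness in $r$.

If $T$ is unitary and $S$ is normal, $J$ is a two-weight Cauchy transform, and
the theorem is a version of the results of \cite{LSSU,La,Hy,LSSUW} with kernels
in place of intervals. If $S$ is the shift on $H^2$ and $y=1$, the boundedness
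of $J$ was characterised by Jacob and Partington \cite{JP}. The point here is
that both contractions are arbitrary. For instance, $T^*$ may be the backward
shift on any Hilbert space of analytic functions on which it is contractive,
and $J$ the embedding of that space into $L^2(\nu)$. When $T$ and $S$ are both
the backward shift on $H^2$, $J$ is a product of two Hankel operators; see
\cite{Zh} for earlier conditions on such products.

\medskip

We begin with a single system $(V,x)$, in the notation of Section 2. For
$z\in\D$ introduce the equivalent inner product
\[
 \la f,g\ra_z=(1-|z|^2)\la R_zf,R_zg\ra=\la(R_z+R_z^*-1)f,g\ra .
\]
It is a harmonic function of $z$. Put $\pi_z=P_ER_z^*$. The relations $V^*V=1$
and $VV^*=1-P_E$ give $\la f,e\ra_z=\la\pi_zf,e\ra$ for $e\in E$, and
\begin{equation}\label{basic}
\begin{gathered}
 1-\pi_z=(V-\bar z)V^*R_z^*,\qquad R_z^*(V-\bar z)=V,\\
 \|(V-\bar z)f\|_z^2=(1-|z|^2)\|f\|^2 .
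\end{gathered}
\end{equation}
So $\pi_z$ is the projection onto $E$ that is orthogonal for
$\la\cdot,\cdot\ra_z$, and its kernel is the range of $V-\bar z$. Moreover
\begin{equation}\label{domain}
 (1-\pi_z)\cD\subset(V-\bar z)\cD .
\end{equation}
Indeed, \eqref{basic} gives this for the vectors $e$ and $\rho'(V^*)x$, and
$\rho(V)-\rho(\bar z)$ is divisible by $V-\bar z$.

Let $\cT=E+\C Vx\subset\cD$, and let
\[
 t_z=(1-\pi_z)Vx=(V-\bar z)x_z,\qquad\text{so that}\quad\|t_z\|_z^2=U(z).
\]
The projection onto $\cT$ that is orthogonal for $\la\cdot,\cdot\ra_z$ is
\[
 Q_zf=\pi_zf+\phi_f(z)\,t_z,\qquad\phi_f(z)=\la f,t_z\ra_z/U(z).
\]
Finally define
\[
 D_z(f,g)=\la f-Q_zf,g-Q_zg\ra_z,\qquad
 W_zf=(\partial Q_zf,\db Q_zf),\qquad
 \ell_z(f)=\partial\big(z\la f,x_z\ra\big),
\]
and $D_z(f)=D_z(f,f)$. We use $\la\cdot,\cdot\ra_z$ on both components of
$W_zf$ and denote the resulting norm by $|W_zf|$. For each $z$, $W_z$ and
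$\ell_z$ are linear maps. Their argument is never differentiated, even when it
depends on $z$.

\begin{lemma}\label{LP}
For all $f,g\in\cH$,
\[
 -\partial\db D_z(f,g)=\la W_zf,W_zg\ra_z,\qquad
 |\ell_z(f-Q_zf)|\le\sqrt{U(z)}\,|W_zf| .
\]
\end{lemma}

\begin{proof}
Fix $z_0$. Nothing changes if an element of $\cT$ is added to $f$, so we may
assume that $Q_{z_0}f=0$. In $D_z(f)=\|f\|_z^2-\|Q_zf\|_z^2$ the first term is
harmonic. The second equals
\[
 \big\|(z-z_0)\,\partial Q_{z_0}f+\overline{(z-z_0)}\,\db Q_{z_0}f\big\|_{z_0}^2
 +O(|z-z_0|^3).
\]
This proves the identity for $g=f$, and polarisation gives the general case.

The function $\la f,Vx\ra_z-z\la f,x_z\ra=\la R_z^*f,Vx\ra$ is anti-analytic.
Hence
\begin{equation}\label{ell}
 \ell_z(f)=\partial\la f,Vx\ra_z=\partial\la Q_zf,Vx\ra_z .
\end{equation}
At $z_0$ this equals $\la\partial Q_{z_0}f,Vx\ra_{z_0}$. Since $\pi_zf$ and
$t_z$ are anti-analytic, $\partial Q_zf=(\partial\phi_f)t_z$. Therefore, at
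$z_0$, $|\ell_z(f)|=U|\partial\phi_f|=\sqrt U\,\|\partial Q_zf\|_z$.
\end{proof}

Let $\Omega\subset\D$ be a disk. Denote by $\cP$ its Poisson integral and by
$\cG$ its Green potential, normalised by $-\partial\db\,\cG a=a$. By the Riesz
decomposition, for smooth $v$,
\begin{equation}\label{riesz}
 v\ge0,\quad-\partial\db v\ge a\ge0\quad\Longrightarrow\quad\cG a\le v .
\end{equation}
In particular, Lemma~\ref{LP} gives
\begin{equation}\label{square}
 \cG\big[|Wf|^2\big](z)\le D_z(f)\le\|f\|_z^2 .
\end{equation}
Next come three forms of the Carleson embedding. The last one is Uchiyama's
lemma.

\begin{lemma}\label{embed}
Let $a\ge0$ be smooth in $\Omega$, $f\in\cH$ and $g\in H^2(\Omega)$.
\begin{itemize}
\item[(i)] If $\cG a\le1$, then $\cG[a\|\pi f\|^2](z)\le4\|f\|_z^2$.
\item[(ii)] If $\cG a\le U$, then $\cG[a|\phi_f|^2](z)\le4\|f\|_z^2$.
\item[(iii)] If $\cG a\le1$, then $\cG[a|g|^2]\le4\,\cP[|g|^2]$.
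\end{itemize}
\end{lemma}

\begin{proof}
In the three cases let $q(z,c)$ be, respectively,
\[
 \|f-c\|_z^2\ \ (c\in E),\qquad
 \|(1-\pi_z)(f-cVx)\|_z^2\ \ (c\in\C),\qquad
 \cP[|g-c|^2](z)\ \ (c\in\C).
\]
The first and third are harmonic in $z$. The second is superharmonic, because
it equals $\|f-cVx\|_z^2-\|\pi_z(f-cVx)\|^2$. Put
\[
 v(z)=\min_c\big(q(z,c)+|c|^2\,\cG a(z)\big),
\]
so that $0\le v\le q(\cdot,0)$. The minimum is attained at
\[
 c(z)=\frac{\pi_zf}{1+\cG a},\qquad
 c(z)=\frac{U\phi_f}{U+\cG a},\qquad
 c(z)=\frac{g}{1+\cG a},
\]
respectively, so $v$ is smooth. The function
$q(\cdot,c(z_0))+|c(z_0)|^2\cG a$ lies above $v$ and touches it at $z_0$. Hence
$-\partial\db v(z_0)\ge a(z_0)|c(z_0)|^2$, and \eqref{riesz} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
We take $\Omega=\D$. The hypotheses are symmetric in the two systems, so every
statement below has a mirror image. Localise the form by setting
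\[
 \Lambda_z(f,g)=(1-|z|^2)B(R_zf,R_zg),\qquad\text{so that}\quad\Lambda_0=B.
\]
Apply \eqref{stein} to the pair $R_zf,R_zg$ and use $f=(1-zV)R_zf$,
$g=(1-zV)R_zg$. This gives the three identities
\begin{align}
 \Lambda_z(f,g)&=B(R_zf,g)+B(f,R_zg)-B(f,g)
   -|z|^2\la f,x_z\ra\la y_z,g\ra,\label{A1}\\
 \frac{\Lambda_z(f,(V-\bar z)g)}{1-|z|^2}
   &=B(f,VR_zg)-z\la f,x_z\ra\la y_z,g\ra,\label{A2}\\
 \frac{\Lambda_z((V-\bar z)f,(V-\bar z)g)}{1-|z|^2}
   &=B(f,g)-(1-|z|^2)\la f,x_z\ra\la y_z,g\ra .\label{A3}
\end{align}

\emph{The form on $\cT$.} By (c), $|\Lambda_z(f,g)|\le\tau\|f\|_z\|g\|_z$
whenever $f\in E_1$ or $g\in E_2$. By \eqref{A3}, (a) and (b),
$|\Lambda_z(t_z,g)|\le3\tau\|t_z\|_z\|g\|_z$ for $g\in(V-\bar z)\cD_2$. In view
of \eqref{domain}, these bounds add up to
\begin{equation}\label{onT}
 |\Lambda_z(t,g)|\le5\tau\|t\|_z\|g\|_z,\qquad t\in\cT_1,\ g\in\cD_2 .
\end{equation}

Call $f\in\cD_1$ \emph{regular} if $B(f,\cdot)$ is bounded. In that case write
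$B(f,\cdot)=\la Af,\cdot\ra$ with $Af\in\overline{\cD_2}$. Likewise write
$B(\cdot,g)=\la\cdot,A'g\ra$ for regular $g\in\cD_2$. The vectors $x_z$ are
regular by (a). By \eqref{onT} at $z=0$, so are the elements of $\cT_1$, and
$A$ is bounded on $\cT_1$.

For regular $f$ and $g$, the first three terms on the right of \eqref{A1} are
harmonic in $z$. Thus
\begin{equation}\label{lapl}
 -\partial\db\Lambda_z(f,g)=\ell_z(f)\,\overline{\ell_z(g)} .
\end{equation}
Formula \eqref{A1} also shows that $\Lambda_z$, as a bounded form on
$\cT_1\times\cT_2$, depends smoothly on $z$.

Let $f$ be regular and $g\in\cD_2$. Then $g-Q_zg=(V-\bar z)g_1$ with
$g_1\in\cD_2$ and $g_1\perp y_z$. By \eqref{basic},
$VR_zg_1=R_z^*R_z(g-Q_zg)$. So \eqref{A2} becomes
\begin{equation}\label{oneside}
 \Lambda_z(f,g-Q_zg)=\la Af,g-Q_zg\ra_z=D_z(Af,g).
\end{equation}

The two paraproducts are controlled by the next estimate, which we prove at
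the end.

\smallskip
\emph{Claim:} For every $f\in\cH_1$ the function $p_f(z)=|W_z(AQ_zf)|$
satisfies $\cG[p_f^2](0)^{1/2}\le16\tau\|f\|$.
\smallskip

We write $p'_g(z)=|W_z(A'Q_zg)|$ for its mirror image.

\emph{Green's formula.} Let $f,g$ be as in the statement, and consider
\[
 \Phi_z(f,g)=\Lambda_z(f,g)-\Lambda_z(Q_zf,Q_zg).
\]
Fix $z_0$ and write $f=f_0+f'$, $g=g_0+g'$, where $f_0=Q_{z_0}f$ and
$g_0=Q_{z_0}g$. Every $Q_z$ fixes $f_0$ and $g_0$. Hence, by \eqref{oneside}
and its mirror image,
\[
 \Phi_z(f,g)=D_z(Af_0,g)+D_z(f,A'g_0)+\Lambda_z(f',g')
 -\Lambda_z(Q_zf',Q_zg').
\]
Both $Q_zf'$ and $Q_zg'$ vanish at $z_0$. By Lemma~\ref{LP} and \eqref{lapl},
at $z=z_0$ we therefore have
\begin{multline*}
 -\partial\db\Phi_z(f,g)=\la W_zAf_0,W_zg\ra_z+\la W_zf,W_zA'g_0\ra_z\\
 +\ell_z(f')\overline{\ell_z(g')}
 +\Lambda_z(\partial Q_zf,\partial Q_zg)+\Lambda_z(\db Q_zf,\db Q_zg).
\end{multline*}
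The third term is at most $2\tau|W_zf||W_zg|$ in modulus, by Lemma~\ref{LP} and
(b). The last two together are at most $5\tau|W_zf||W_zg|$, by \eqref{onT}. So,
everywhere in $\D$,
\[
 |\partial\db\Phi|\le p_f\,|Wg|+|Wf|\,p'_g+7\tau|Wf||Wg| .
\]
The Cauchy-Schwarz inequality, \eqref{square} and the Claim now give
\begin{equation}\label{total}
 \cG\big[|\partial\db\Phi|\big](0)\le39\,\tau\|f\|\|g\| .
\end{equation}

It remains to look at the boundary. For $\lambda\ne z$ we have
$(V-\bar z)x_\lambda=t_\lambda+(\bar\lambda-\bar z)x_\lambda$ and
$t_\lambda\in\cT_1$. Hence
\[
 D_z(x_\lambda)\le\frac{1-|z|^2}{|z-\lambda|^2}\,\|x_\lambda\|^2 .
\]
So $D_z(f)$ and $D_z(g)$ tend to $0$ uniformly as $|z|\to1$. Write
\[
 \Phi_z(f,g)=\Lambda_z(f,g-Q_zg)+\Lambda_z(f-Q_zf,Q_zg).
\]
By \eqref{oneside} and the mirror image of \eqref{onT},
\[
 |\Phi_z(f,g)|\le\|Af\|_zD_z(g)^{1/2}+5\tau D_z(f)^{1/2}\|g\|_z .
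\]
The functions $\|Af\|_z^2$ and $\|g\|_z^2$ are harmonic, so the means of
$|\Phi|$ over the circles $|z|=r$ tend to $0$. Green's formula and
\eqref{total} yield $|\Phi_0(f,g)|\le39\tau\|f\|\|g\|$. Since
$B(f,g)=\Phi_0(f,g)+\Lambda_0(Q_0f,Q_0g)$, the proposition follows from
\eqref{onT}.

\emph{Proof of the Claim.} Let $(e_i)$ be an orthonormal basis of $E_1$, and
put
\[
 \alpha(z)=\sum_i|W_zAe_i|^2,\qquad\beta(z)=|W_zAt_z|^2 .
\]
Both are smooth, since $A$ is Hilbert-Schmidt on $E_1$ by (c). Take the
supremum in \eqref{oneside} over $g\in\cD_2$ with $\|g\|_z\le1$. By (c) and
\eqref{onT},
\[
 \sum_iD_z(Ae_i)\le\tau^2,\qquad D_z(At_z)\le25\tau^2U_1(z).
\]
The first inequality and \eqref{square} give $\cG\alpha\le\tau^2$.

Fix $z$. For every $w\in\D$ we have $t_w=t_z-\pi_wt_z$, and so
\[
 \beta(w)^{1/2}\le|W_wAt_z|+\alpha(w)^{1/2}\|\pi_wt_z\| .
\]
Take Green potentials at $z$. By \eqref{square} and Lemma~\ref{embed}(i),
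\[
 \cG\beta(z)^{1/2}\le D_z(At_z)^{1/2}+2\tau\|t_z\|_z\le7\tau\,U_1(z)^{1/2}.
\]
Finally, $p_f\le\alpha^{1/2}\|\pi f\|+\beta^{1/2}|\phi_f|$. Parts (i) and (ii)
of Lemma~\ref{embed} give $\cG[p_f^2](0)^{1/2}\le(2\tau+14\tau)\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}]
We may assume $x,y\ne0$. Let $V_1,V_2$ be isometric dilations of $T^*,S^*$, so
that $V_1^*$ and $V_2^*$ extend $T$ and $S$. Put $A=JP_{H_1}$ and
$B(f,g)=\la Af,g\ra$. Then (a) holds, and \eqref{stein} holds for all $f$ and
$g$.

The operator $A$ is Hilbert-Schmidt. The operators $Y_j=(V_j-\bar z)R_z$ are
isometries by \eqref{basic}, and \eqref{A3} reads
\[
 Y_2^*AY_1=A-(1-|z|^2)\la\cdot,x_z\ra y_z .
\]
The vectors $(1-|z|^2)^{1/2}R_ze_i$ are orthonormal and orthogonal to the range
of $Y_1$. Hence
\begin{align*}
 (1-|z|^2)\sum_i\|AR_ze_i\|^2
 &\le\|A\|_{HS}^2-\|Y_2^*AY_1\|_{HS}^2\\
 &=2(1-|z|^2)\Re B(x_z,y_z)-U_1U_2 .
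\end{align*}
This is \eqref{positive}, and its mirror image is proved in the same way. So
(b) and (c) hold. The operator $J$ vanishes on the orthogonal complement of the
$x_z$ and takes values in the closed span of the $y_z$. Proposition~\ref{core}
therefore gives $\|J\|\le44\tau$.
\end{proof}

\section{The Paley-Wiener space}

Fix $a>0$ and let
\[
 \Theta(z)=\exp\Big(-a\,\frac{1+z}{1-z}\Big).
\]
The change of variable $s=(1+z)/(1-z)$, with the factor $(dz/ds)^{1/2}$,
identifies $K_\Theta$ with the Laplace transforms of $L^2(0,a)$, that is, with
a Paley-Wiener space.

The counterexample of \cite{HMNO} is a Carleson measure for this space. A
nonzero function of the space vanishes on its support, so its Christoffel
function $\kappa$ is infinite. We show that for Carleson measures the thesis
becomes true as soon as it is stated with the kernels $\kappa_\lambda$.

\begin{theorem}\label{PW}
Let $\Theta$ be as above and let $\mu\in M_+(\overline\D)$ be a Carleson
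measure for $K_\Theta$. The following are equivalent:
\begin{enumerate}
\item $\mu$ is a reverse Carleson measure for $K_\Theta$.
\item $\kappa$ is locally bounded and
$\|\kappa_\lambda\|_2\lesssim\|\kappa_\lambda\|_\cK$ for $\lambda\in\D$.
\item $\kappa$ is locally bounded, $h\in H^2$, and
\[
 \sup_{\lambda\in\D}\ \frac{(1-|\lambda|^2)\,\kappa(\lambda)}{|h(\lambda)|^2}
 \int_\T\frac{1-|\lambda|^2}{|\zeta-\lambda|^2}\,|h(\zeta)|^2\,dm(\zeta)<\infty .
\]
\end{enumerate}
\end{theorem}

Here $h$ plays the part of the generating function in Pavlov's theorem on bases
of exponentials (see \cite{HNP}). A Muckenhoupt condition derived from an
extremal function also appears in the description of surjective Toeplitz
operators by Hartmann, Sarason and Seip \cite{HSS}.

\begin{proof}
We keep the notation of the proof of Theorem~\ref{main}, with $U=U_1$. The
expression in (3) is $U_1U_2$. So (1) $\Rightarrow$ (2) is part of that
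theorem, and (2) $\Rightarrow$ (3) follows from \eqref{positive}.

(3) $\Rightarrow$ (1). We work in the disk $\Omega=\{\Re s>3\}$, which has
centre $z_1=3/4$ and radius $1/4$. Now $\cG$ and $\cP$ refer to $\Omega$.

Put $\omega=U|h|^2=(1-|z|^2)\kappa$. Since $\mu$ is a Carleson measure,
$\omega\gtrsim1-|\Theta|^2\gtrsim1$ in $\Omega$. By (3),
$\omega\,U_2\lesssim|h|^2\le U_2$. Therefore
\[
 \omega\simeq1,\qquad|h|^2\simeq U_2,\qquad|h|^{-2}\simeq U
 \qquad\text{in }\Omega .
\]
The functions $U_2$ and $U=1-\|b\|^2$ are superharmonic. Hence
$h^{\pm1}\in H^2(\Omega)$ and $\cP[|h|^{\pm2}]\lesssim|h|^{\pm2}$. Thus
$|h|^{-2}$ is an $A_2$ weight on $\partial\Omega$. This has two classical
consequences \cite{HMW}, \cite[Chapter VI]{Gar}. The Riesz projection $\Pi$ of
$\partial\Omega$ is bounded on $L^2(|h|^{-2})$. Also $\log h\in BMOA(\Omega)$,
which means that $\cG[|h'/h|^2]\lesssim1$.

The function $\log\omega$ is bounded in $\Omega$, and
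\[
 -\partial\db\log\omega=\frac{\|\db b\|^2}{U}+\frac{|\partial U|^2}{U^2}.
\]
By \eqref{riesz}, both terms on the right have bounded Green potentials.
Lemma~\ref{embed}(iii), applied to $g=1/h$, then gives
\[
 \cG\big[|\partial U|^2/U\big]\lesssim\cP[|h|^{-2}]\lesssim U .
\]

Let $F$ be in the span of the $x_z$, so that $(zF)'=\ell_z(F)$. We have
$\pi_zVx=b(z)$ and $\|Vx\|_z^2=U+\|b\|^2=1$. So \eqref{ell} gives
$\ell_z(e)=\la e,\db b(z)\ra$ for $e\in E_1$, and $\ell_z(t_z)=\partial U$.
Decompose $F=(F-Q_zF)+\pi_zF+\phi_Ft_z$. By Lemma~\ref{LP},
\[
 |(zF)'|\le\sqrt U\,|WF|+\|\db b\|\,\|\pi F\|+|\partial U|\,|\phi_F| .
\]
Divide by $\sqrt U\simeq1/|h|$ and use \eqref{square} and
Lemma~\ref{embed}(i),(ii). We get
\begin{equation}\label{area}
 \cG\big[|h|^2|(zF)'|^2\big](z_1)\lesssim\|F\|_{z_1}^2\lesssim\|F\|_\cE^2 .
\end{equation}

We pass to the boundary by duality. Below, $\la\cdot,\cdot\ra_\Omega$ and
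$\|\cdot\|_\Omega$ refer to normalised length on $\partial\Omega$. For a
polynomial $\psi$, the function $G=\Pi(\bar h\psi)$ is a polynomial, and
$g=G/h\in H^2(\Omega)$ satisfies $\|g\|_\Omega\lesssim\|\psi\|_\Omega$. Since
$G'/h=g'+gh'/h$, Lemma~\ref{embed}(iii) gives
$\cG[|G'/h|^2](z_1)\lesssim\|\psi\|_\Omega^2$. By the Littlewood-Paley identity
and \eqref{area},
\[
 |\la zhF,\psi\ra_\Omega|=|\la zF,G\ra_\Omega|
 \le|F(z_1)G(z_1)|+\cG\big[|(zF)'G'|\big](z_1)
 \lesssim\|F\|_\cE\|\psi\|_\Omega .
\]
As $|z|\ge1/2$ on $\partial\Omega$, we obtain
$\|hF\|_\Omega\lesssim\|F\|_\cE$. By density this holds on all of $\cE$. In
particular $\|\tilde f\|_\Omega\lesssim\|f\|_\mu$ for $f\in\cA$.

Finally, $\T$ and $\partial\Omega$ correspond to the lines $\Re s=0$ and
$\Re s=3$. By Plancherel's theorem, the Laplace transform of a function in
$L^2(0,a)$ has comparable $L^2$ norms on these two lines. Hence
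$\|f\|_2=\|\tilde f\|_2\simeq\|\tilde f\|_\Omega\lesssim\|f\|_\mu$.
\end{proof}

\end{document}
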